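\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{tikz}
\usepackage{float}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
{\renewcommand\theinnercustomthm{#1}\innercustomthm}
{\endinnercustomthm}
\numberwithin{equation}{section}

\newcommand\blfootnote[1]{\begingroup\renewcommand\thefootnote{}\footnote{#1}\addtocounter{footnote}{-1}\endgroup}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mov}{\mathrm{Mov}}
\newcommand{\tc}{\hbox{\sc tc}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Interval groups of quasi-Coxeter elements,\\ one reflection at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
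\maketitle

\begin{abstract}
Baumeister, Holt, Neaime and Rees proved that the interval group of a quasi-Coxeter element of a finite simply laced Coxeter group is the Artin group of its Carter diagram modulo one twisted cycle commutator for each $4$-cycle. Their proof consists of a separate paper for type $D_n$ and large machine computations for types $E_6$, $E_7$ and $E_8$. We give a short proof that covers all these types together and needs no computer. It rests on a general fact: the interval group is obtained from that of any maximal divisor by adding one generator, subject only to commutation and braid relations.
\end{abstract}

\blfootnote{2020 MSC: 20F55, 20F36, 20F05.}
\blfootnote{Keywords and phrases: quasi-Coxeter elements, interval groups, Carter diagrams, Hurwitz action, Bruhat order.}

\begin{small}
\tableofcontents
\end{small}

\section{Introduction}

This article gives a new proof of the main theorem of Baumeister, Holt, Neaime and Rees \cite{BHNR}, which presents the interval groups of quasi-Coxeter elements in the simply laced types.

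Let $W$ be a finite simply laced Coxeter group and $w\in W$ a quasi-Coxeter element (Definition~\ref{DefQC}). The divisors of $w$ in the absolute order, with their reduced products, define the interval group $G([1,w])$ (Definition~\ref{DefInterval}). Carter \cite{Carter} attaches to $w$ a diagram $\Delta$, whose vertices are the reflections in a bipartite decomposition of $w$. We write $A(\Delta)$ for the Artin group of $\Delta$, and $x_a$ for its generator at the vertex $a$.

\begin{customthm}{A}[\cite{BNR,BHNR}]\label{ThmA}
Let $w$ be a quasi-Coxeter element of a finite simply laced Coxeter group, with Carter diagram $\Delta$. Then $G([1,w])$ is the quotient of $A(\Delta)$ by the normal closure of the twisted cycle commutators
\[
\tc(x_a,x_b,x_c,x_d)=[x_a,\;x_b^{-1}x_cx_dx_c^{-1}x_b],
\]
one for each $4$-cycle $(a,b,c,d)$ of $\Delta$.
\end{customthm}

For Coxeter elements there is no $4$-cycle, and the result is due to Bessis \cite{Bessis}; see also \cite{CD}. For the other quasi-Coxeter elements, type $D_n$ is the subject of \cite{BNR}, where the maximal divisors of $w$ are described by signed permutations and their relations are lifted family by family. The fourteen classes in types $E_6$, $E_7$ and $E_8$ are settled in \cite{BHNR} by computer. For $E_8(a_6)$, for instance, that computation starts from $3630$ relations and simplifies words of length up to $2000$. We know of no other proof.

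We deduce Theorem~\ref{ThmA} from the following result, in which no diagram appears. Bold letters denote the generators of interval groups.

\begin{customthm}{B}\label{ThmB}
Let $w$ be a parabolic quasi-Coxeter element of a finite simply laced Coxeter group. Let $s$ be a reflection dividing $w$, and let $w'$ be $sw$ or $ws$. Then $G([1,w])$ is the quotient of $G([1,w'])*\langle\bs s\rangle$ by one relation for each reflection $t$ dividing $w'$, namely $\bs{st}=\bs{ts}$ if $s$ and $t$ commute, and $\bs{sts}=\bs{tst}$ if they do not.
\end{customthm}

To prove Theorem~\ref{ThmB}, we order $W$ by a linear height function and show that the generators and relations higher than $w$ can be discarded (Sections~\ref{SecHeights} and~\ref{SecAdding}). The only case analysis takes place in rank at most three. By Theorem~\ref{ThmB}, a minimal subdiagram on which Theorem~\ref{ThmA} fails must carry roots of large support. In Section~\ref{SecProof}, two sums of squares exclude this, except for the square and the hexagon, which are handled directly.

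Several ideas come from earlier work. Lowering a reflection decomposition by Hurwitz moves goes back to Deligne \cite{Deligne}. It is carried out in the Bruhat graph in \cite{BDSW}, and by Wegener and Yahiatene \cite{WY} in their uniform proof of Hurwitz transitivity for Weyl groups. Our Lemma~\ref{LemDescent} is a form of this idea, which we apply to relations as well as to generators. The use of descending links is borrowed from Bestvina and Brady \cite{BB}, the vector $\nu$ in Lemma~\ref{LemAdapted} is of the kind used by Brady and Watt \cite{BW}, and induction through maximal divisors is also the strategy of \cite{BNR}. Cainelli, Paolini and Zaccaria \cite{CPZ} recently proved that $[1,w]$ is shellable outside types $E_7$ and $E_8$; we do not use this.

Besides standard facts on reflection groups, we use only Carter's list of diagrams and the Birman--Ko--Lee presentation of the braid group on four strands. We do not discuss the non-simply laced types or the non-isomorphism results of \cite{BHNR}.

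\section{Quasi-Coxeter elements and their interval groups}

\subsection{The absolute order}

Throughout, $W$ is the Weyl group of a simply laced root system $\Phi$ spanning a Euclidean space $V$. Roots have squared length $2$. So the root lattice $Q$ is even, and non-proportional roots have inner product $0$ or $\pm1$. We choose a root $\alpha_t$ for each reflection $t$.

Let $\ell(u)$ be the least number of reflections with product $u$. An expression of this length is a \emph{reduced decomposition}. We say that $u$ \emph{divides} $z$, and write $u\preceq z$, if $\ell(u)+\ell(u^{-1}z)=\ell(z)$. The set of divisors of $z$ is denoted by $[1,z]$. A \emph{Hurwitz move} replaces consecutive factors $p,q$ of a reduced decomposition by $pqp,p$ or by $q,qpq$. These moves show that left and right divisors coincide, and that a subproduct of a reduced decomposition of $z$ divides $z$.

Put $\Mov(z)=\mathrm{im}(1-z)$. By \cite[Lemmas 2 and 3]{Carter}, the roots of any reduced decomposition of $z$ form a basis of $\Mov(z)$, and a reflection $t$ divides $z$ if and only if $\alpha_t\in\Mov(z)$. We write $W_z$ for the reflection group with root system $\Phi\cap\Mov(z)$; it contains $z$. If $\ell(z)\le3$, then $W_z$ is a product of symmetric groups, and $z$ is a full cycle in each factor.

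\subsection{Quasi-Coxeter elements}

\begin{definition}\label{DefQC}
An element of $W$ is a \emph{quasi-Coxeter element} if the factors of one of its reduced decompositions generate $W$. A divisor of such an element is a \emph{parabolic quasi-Coxeter element}.
\end{definition}

This agrees with the terminology of \cite{BGRW}. Divisors and inverses of parabolic quasi-Coxeter elements are again of this kind. The next lemma is well known.

\begin{lemma}\label{LemBasis}
The roots of any reduced decomposition of a quasi-Coxeter element $w$ form a $\Z$-basis of $Q$.
\end{lemma}

\begin{proof}
If the factors generate $W$, then the lattice spanned by their roots is $W$-invariant and contains a root of each component of $\Phi$, so it equals $Q$. Now take any reduced decomposition, and write the Gram matrix of its roots as $U+U^{\top}$ with $U$ upper unitriangular. In this basis $w$ has matrix $-U^{-1}U^{\top}$ \cite[Ch.~V, \S6, Ex.~3]{Bourbaki}. So the Gram determinant is $\det(1-w)$, and all the decompositions span lattices of the same index in $Q$.
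\end{proof}

\subsection{Carter diagrams}\label{SubCarter}

By Carter's classification \cite{Carter}, a quasi-Coxeter element has a reduced decomposition
\[
w=\prod_{a\in\Delta^+}a\ \prod_{a\in\Delta^-}a
\]
with the following properties. Each of $\Delta^+$ and $\Delta^-$ consists of commuting reflections. Let $\Delta$ be the graph on $\Delta^+\cup\Delta^-$ joining the pairs that do not commute. Then each component of $\Delta$ is a Dynkin diagram or one of the diagrams drawn in \cite[Figures 1--4]{BHNR}. This $\Delta$ is the \emph{Carter diagram} of $w$.

All that we need from the list is that each component is a tree, or is obtained by attaching trees to one of the five graphs in Figure~\ref{FigCores}. The square accounts for $D_n$, $E_6(a_1)$, $E_7(a_1)$, $E_7(a_2)$, $E_8(a_1)$, $E_8(a_2)$ and $E_8(a_3)$. The $2\times3$ grid accounts for $E_6(a_2)$, $E_7(a_3)$, $E_8(a_4)$ and $E_8(a_5)$, and the $2\times4$ grid for $E_8(a_6)$. The cube minus a vertex gives $E_7(a_4)$ and $E_8(a_7)$, and the cube is $E_8(a_8)$.

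\begin{figure}[H]
\centering
\begin{tikzpicture}[scale=.8,dot/.style={circle,draw,fill=black!50,inner sep=0pt,minimum width=4pt}]
\draw (0,0) rectangle (1,1);
\foreach \x in {0,1}{\foreach \y in {0,1}{\node[dot] at (\x,\y) {};}}
\begin{scope}[xshift=2.2cm]
\draw (0,0) rectangle (2,1); \draw (1,0)--(1,1);
\foreach \x in {0,1,2}{\foreach \y in {0,1}{\node[dot] at (\x,\y) {};}}
\node at (0,1.35) {$v$};
\end{scope}
\begin{scope}[xshift=5.4cm]
\draw (0,0) rectangle (3,1); \draw (1,0)--(1,1) (2,0)--(2,1);
\foreach \x in {0,1,2,3}{\foreach \y in {0,1}{\node[dot] at (\x,\y) {};}}
\node at (1,1.35) {$v$};
\end{scope}
\begin{scope}[xshift=10.9cm,yshift=.5cm]
\draw (90:1)--(150:1)--(210:1)--(270:1)--(330:1)--(30:1)--cycle;
\draw (0,0)--(90:1) (0,0)--(210:1) (0,0)--(330:1);
\foreach \t/\n in {90/v,150/a,210/b,270/c,330/d,30/e}{\node[dot] at (\t:1) {};\node at (\t:1.35) {$\n$};}
\node[dot] at (0,0) {}; \node at (0,-.35) {$o$};
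\end{scope}
\begin{scope}[xshift=14.3cm,yshift=.5cm]
\draw (-.9,-.9) rectangle (.9,.9); \draw (-.4,-.4) rectangle (.4,.4);
\foreach \x in {-1,1}{\foreach \y in {-1,1}{\draw (.9*\x,.9*\y)--(.4*\x,.4*\y);
\node[dot] at (.9*\x,.9*\y) {};\node[dot] at (.4*\x,.4*\y) {};}}
\end{scope}
\end{tikzpicture}
\caption{The square, the two grids, the cube minus a vertex, and the cube.}\label{FigCores}
\end{figure}

The inner products of roots along the four edges of a $4$-cycle of $\Delta$ have product $-1$. Otherwise we could change signs to make them all equal to $-1$, and the sum of the four independent roots would have length zero.

\subsection{Interval groups}

\begin{definition}\label{DefInterval}
The \emph{interval group} $G([1,z])$, or $G(z)$ for short, has a generator $\bs u$ for each $u\preceq z$, called the \emph{lift} of $u$. Its relations are $\bs u\bs v=\bs y$ whenever $uv=y\preceq z$ and $\ell(u)+\ell(v)=\ell(y)$.
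\end{definition}

For $y\preceq z$ there is a natural homomorphism $G(y)\to G(z)$. If $t$ is a reflection and the product $gt$, respectively $tg$, is reduced and divides $z$, then the relations give
\begin{equation}\label{EqConj}
\text{the lift of } gtg^{-1}\text{ is }\bs g\bs t\bs g^{-1},\qquad\text{respectively}\qquad\text{the lift of } g^{-1}tg\text{ is }\bs g^{-1}\bs t\bs g.
\end{equation}
In particular, let $p\ne q$ be reflections with $pq\preceq z$. If they commute, then $\bs{pq}=\bs{qp}$. If not, then $r=pqp=qpq$ satisfies
\begin{equation}\label{EqDual}
\bs r=\bs p\bs q\bs p^{-1}=\bs q^{-1}\bs p\bs q,
\end{equation}
so that $\bs{pqp}=\bs{qpq}$. These commutation relations and the relations \eqref{EqDual} are the \emph{dual braid relations}. By the \emph{Artin relation} for $p$ and $q$ we mean the commutation relation if $p$ and $q$ commute in $W$, and the braid relation otherwise.

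\section{Height functions}\label{SecHeights}

\subsection{Descents}

A \emph{height function} is an injective function on $W$ of the form
\[
h(u)=-(\mu,u\lambda),
\]
where $\lambda$ and $\mu$ lie in the same open chamber. Injectivity holds for generic $\lambda$. The chamber determines positive roots, simple reflections and a Bruhat order in each group $W_z$. For a reflection $t$ we have
\begin{equation}\label{EqStep}
h(ut)-h(u)=(\lambda,\alpha_t)(\mu,u\alpha_t),
\end{equation}
so $h$ is strictly increasing for each of these Bruhat orders.

\begin{lemma}\label{LemDescent}
If $h(y)<h(x)$, then $h(xt)<h(x)$ for some reflection $t\preceq x^{-1}y$.
\end{lemma}

\begin{proof}
Put $z=x^{-1}y$. If there is no such $t$, then by \eqref{EqStep} the vectors $\lambda$ and $x^{-1}\mu$ lie in the same chamber of $W_z$. Hence $(x^{-1}\mu,g\lambda)\le(x^{-1}\mu,\lambda)$ for all $g\in W_z$. Taking $g=z$ gives $h(y)\ge h(x)$.
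\end{proof}

\begin{lemma}\label{LemAdapted}
Let $w$ be a parabolic quasi-Coxeter element, $s\preceq w$ a reflection, and $w'=sw$. There are a height function $h$ and a real number $m$ such that
\[
\{u\preceq w\mid h(u)<m\}=[1,w']\cup s[1,w'].
\]
\end{lemma}

\begin{proof}
Put $\alpha=\alpha_s$. Extend a reduced decomposition of $w$ that begins with $s$ to one of a quasi-Coxeter element. By Lemma~\ref{LemBasis}, the dual basis contains a vector $\nu$ with $(\nu,Q)\subseteq\Z$, $(\nu,\alpha)=1$ and $w'\nu=\nu$. Thus $w\nu=s\nu=\nu-\alpha$.

For $u\in W$, the vector $\beta=\nu-u\nu$ lies in $Q$, and $(\nu,\beta)=\frac12(\beta,\beta)$ because $u$ is an isometry. For small $\delta>0$, the number
\[
(\nu-\delta\alpha,\beta)=\tfrac12(\beta,\beta)-\delta(\alpha,\beta)
\]
is $0$ if $\beta=0$, is $1-2\delta$ if $\beta=\alpha$, and is larger otherwise. Choose $\mu$ in an open chamber and very close to $\nu-\delta\alpha$. As $\delta$ is small, $\nu$ lies in the closure of this chamber, so we may choose a generic $\lambda$ in it very close to $\nu$. Then there is an $m$ such that $h(u)<m$ if and only if $u\nu\in\{\nu,s\nu\}$.

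Let $u\preceq w$. If $u\nu=s\nu$, then $\alpha\in\Mov(u)$, so $s\preceq u$ and $u\in s[1,w']$. If $u\nu=\nu$, write $w$ as a reduced product $vu$. Then $v\nu=s\nu$, so $s\preceq v$, and $u$ divides $w'=(sv)u$. The reverse inclusion holds because the divisors of $w'$ fix $\nu$.
\end{proof}

\subsection{Connectivity of intervals}

The distance from $x$ to $y$ in the Cayley graph of $W$ with respect to all reflections is $\ell(x^{-1}y)$. Let $I(x,y)=I(y,x)$ be the graph whose vertices are the interior points of geodesics from $x$ to $y$, two of them being adjacent if they lie on a common such geodesic. It is the translate by $x$ of the comparability graph of the open interval between $1$ and $x^{-1}y$. The neighbours of a vertex $u$ form the join of $I(u,x)$ and $I(u,y)$.

Given a height function, let $D(x,y)$ be the subgraph of $I(x,y)$ induced on the vertices lower than $x$. By Lemma~\ref{LemDescent}, it is non-empty if $h(y)<h(x)$ and $\ell(x^{-1}y)\ge2$.

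The following proposition is known \cite{BGRW,WY}; we include the short proof that our two lemmas provide.

\begin{proposition}\label{PropHurwitz}
Let $w$ be a parabolic quasi-Coxeter element.
\begin{itemize}
\item[(a)] If $\ell(w)\ge3$, then $I(1,w)$ is connected.
\item[(b)] Any two reduced decompositions of $w$ are related by Hurwitz moves.
\item[(c)] The group $G(w)$ is presented by the lifts of the reflections dividing $w$ and the dual braid relations.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Take $s,w',h,m$ as in Lemma~\ref{LemAdapted}. A vertex $u$ with $h(u)\ge m$ is higher than both $1$ and $w$, and at distance at least $2$ from one of them. So it has a lower neighbour. Hence every vertex is connected to one in $[1,w']\cup s[1,w']$, and thus to $w'$ or to $s$. Finally $s,st,t,w'$ is a path for any reflection $t\preceq w'$.

(b) This is clear for $\ell(w)\le2$. Otherwise, by induction, the geodesics through a vertex $u$ of $I(1,w)$ lie in a single Hurwitz orbit. Adjacent vertices give the same orbit, so (a) applies.

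(c) By (b), the dual braid relations imply that the product of the lifts along a reduced decomposition of $u\preceq w$ depends only on $u$. These products satisfy the relations of Definition~\ref{DefInterval}.
\end{proof}

\subsection{Connectivity of descending links}

\begin{proposition}\label{PropLink}
Suppose that $x^{-1}y$ is a parabolic quasi-Coxeter element of length at least $3$, and that $h(y)<h(x)$. Then $D(x,y)$ is connected.
\end{proposition}

\begin{proof}
We use induction on the length of $c=x^{-1}y$, and give the inductive step first.

\medskip\noindent\textit{Length at least four.} Start from the connected graph $I(x,y)$, and delete the vertices higher than $x$ in decreasing order of height. When $u$ is deleted, its remaining neighbours form the join of $D(u,x)$ and $D(u,y)$. If $u$ is at distance at least $2$ from both $x$ and $y$, then both graphs are non-empty. Otherwise one is empty and the other is connected by induction. In either case the join is connected, so the deletion preserves connectivity.

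\medskip\noindent\textit{Length three.} For $u\in W_c$ put
\[
F(u)=h(x)-h(xu)=(x^{-1}\mu,\,u\lambda-\lambda),
\]
and call $u$ \emph{low} if $F(u)>0$. Then $c$ is low, and $D(x,y)$ is the comparability graph of its low proper divisors. By Lemma~\ref{LemDescent}, each of these is divisible by a low reflection. So it suffices to connect any two low reflections.

We have $F(uv)=F(u)+F(v)$ when $\Mov(u)\perp\Mov(v)$. Hence two commuting low reflections are connected through their product, provided that it divides $c$. This settles type $A_1^3$. In type $A_2\times A_1$, write $c=ur$ with $u$ a $3$-cycle and $r$ a reflection. Then $r$ or $u$ is low. If $r$ is low, all low reflections are connected to $r$. If not, they all divide $u$.

It remains to treat $W_c=\mathrm{Sym}(4)$ and $c=(1234)$. The divisors of length two are $(12)(34)$, $(14)(23)$, and the $3$-cycles $c_k$ obtained by omitting $k$ from $c$. Let $\lambda_i$ and $\mu_i$ be the coordinates of the projections of $\lambda$ and $x^{-1}\mu$ to $\Mov(c)\subset\mathbb R^4$. Then
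\[
F(u)=\sum_i\lambda_i(\mu_{u(i)}-\mu_i).
\]
We may negate both vectors, or add a constant to the coordinates of either. A transposition $(ij)$ is low if and only if $\lambda_i-\lambda_j$ and $\mu_i-\mu_j$ have opposite signs. With indices modulo $4$,
\begin{equation}\label{EqTri}
F(c)-F(c_k)=(\lambda_{k-1}-\lambda_k)(\mu_k-\mu_{k+1}).
\end{equation}

Every pair of transpositions other than $\{(13),(24)\}$ divides a common divisor of $c$ of length two. Moreover $(13)$ and $(24)$ cannot be the only low reflections. If they were, the other four pairs of indices would be ordered alike by both vectors. We could then take both vectors negative on $\{1,3\}$ and positive on $\{2,4\}$, making every term of $F(c)$ negative. It therefore suffices to connect two low reflections that divide a $3$-cycle $c_k$ which is not low. Rotating the indices, we take this cycle to be $c_4=(123)$.

By the rearrangement inequality, $F$ is largest on $\mathrm{Sym}(3)$ at the permutation $u$ for which the $\lambda_i$ and the $\mu_{u(i)}$ are ordered alike, and smallest at the one for which they are ordered oppositely. If all three transpositions were low, the minimum would be at the identity, and $c_4$ would be low. So exactly two are low, say $(jk)$ and $(jl)$. Interchanging the two vectors and also the indices $1$ and $3$ preserves our situation, so we may assume $j\in\{1,2\}$. After negating the vectors and interchanging $k,l$ if necessary, we have $\lambda_j<\lambda_k<\lambda_l$ and $\mu_k<\mu_l<\mu_j$. The maximum is then at $(jkl)$, so $c_4=(jlk)$. Also, \eqref{EqTri} gives
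\begin{equation}\label{EqFour}
(\lambda_3-\lambda_4)(\mu_4-\mu_1)>0.
\end{equation}

\smallskip\noindent\textit{Case $j=1$.} Here $\lambda_1<\lambda_3<\lambda_2$ and $\mu_3<\mu_2<\mu_1$, and we must connect $(12)$ to $(13)$. The cycle $c_2$ is low, since $F(c_2)+F(c_4)=F(c)+F((13))$. If $(34)$ is low, use the path $(12),\,(12)(34),\,(34),\,c_2,\,(13)$. If not, then \eqref{EqFour} forces $\lambda_4>\lambda_3$ and $\mu_3<\mu_4<\mu_1$. So $(14)$ is low, and $c_3$ is low by \eqref{EqTri}. Use $(12),\,c_3,\,(14),\,c_2,\,(13)$.

\smallskip\noindent\textit{Case $j=2$.} Here $\lambda_2<\lambda_1<\lambda_3$ and $\mu_1<\mu_3<\mu_2$, and we must connect $(12)$ to $(23)$. By \eqref{EqTri} and \eqref{EqFour}, the element $c_3$ is low if $\mu_4<\mu_3$, and $(34)$ is low otherwise. Likewise $c_1$ is low if $\lambda_4>\lambda_1$, and $(14)$ is low otherwise. We get from $(12)$ to $(23)$ through the following elements.
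\[
\begin{array}{c|c|c}
 & \lambda_4>\lambda_1 & \lambda_4<\lambda_1\\ \hline
\mu_4<\mu_3 & c_3,\ (24),\ c_1 & c_3,\ (14),\ (14)(23)\\
\mu_4>\mu_3 & (12)(34),\ (34),\ c_1 & (12)(34),\ (34),\ c_2,\ (14),\ (14)(23)
\end{array}
\]
In the upper left entry, $(24)$ is low because $\lambda_4>\lambda_2$ and $\mu_4<\mu_2$. In the lower right entry, $\lambda_4<\lambda_1<\lambda_3$ and $\mu_1<\mu_3<\mu_4$, so $c_2=(134)$ is low by the rearrangement inequality.
\end{proof}

\section{Adding one reflection}\label{SecAdding}

\subsection{Truncated presentations}

Fix a height function $h$ and a parabolic quasi-Coxeter element $z$. Write each divisor of $z$ of length two as $u=pq$, where $p$ and $q$ are the simple reflections of $W_u$. If they do not commute, call $r=pqp$ the \emph{top reflection} of $u$. The Bruhat order gives $h(p),h(q)<h(u)<h(r)$. By Proposition~\ref{PropHurwitz}(c), the group $G(z)$ has the following presentation, to whose parts we assign heights:
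\begin{itemize}
\item a generator $\bs t$, of height $h(t)$, for each reflection $t\preceq z$;
\item for each $u=pq$, the Artin relation between $\bs p$ and $\bs q$, of height $h(u)$;
\item for each $u=pq$ with a top reflection $r$, the relation $\bs r=\bs p\bs q\bs p^{-1}$, of height $h(r)$.
\end{itemize}
Let $G_m(z)$ be the group given by the generators and relations of height less than $m$.

We need the following classical fact.

\begin{lemma}\label{LemBKL}
If $z=t_1t_2t_3$ is reduced and the $t_i$ are Coxeter generators of $W_z$, then $G(z)$ is presented by the $\bs t_i$ and their Artin relations.
\end{lemma}

\begin{proof}
In types $A_1^3$ and $A_2\times A_1$ this is immediate from the dual braid relations. In type $A_3$, those relations form the Birman--Ko--Lee presentation \cite[Proposition 2.1]{BKL} of the braid group on four strands, with the lifts of reflections as the half twists along the chords of a convex quadrilateral. The chords of the $t_i$ form a non-crossing path, so their half twists are a standard set of Artin generators.
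\end{proof}

\begin{proposition}\label{PropTrunc}
If $m>h(z)$, then the natural map $G_m(z)\to G(z)$ is an isomorphism.
\end{proposition}

\begin{proof}
We use induction on $\ell(z)$. The statement is clear for $\ell(z)\le2$.

\medskip\noindent\textit{Length three.} Every subgroup of type $A_2$ in $W_z$ is $W_u$ for some $u\preceq z$, so every non-simple reflection of $W_z$ is a top reflection. By induction on height, $G_m(z)$ is generated by lifts of simple reflections. It now suffices to find $t_1,t_2,t_3$ as in Lemma~\ref{LemBKL} whose lifts generate $G_m(z)$ and satisfy their Artin relations there.

If $z$ is a product of the three simple reflections, take these. Their subproducts precede $z$ in the Bruhat order, so the Artin relations are present.

Otherwise $W_z=\mathrm{Sym}(4)$, with simple reflections $(12),(23),(34)$, and $z=(1324)^{\pm1}$. Thus $z$ is the product of $(13),(23),(24)$ in this or the reverse order, and we take these three. The divisor $(13)(24)$ precedes $z$ in the Bruhat order: in one-line notation it is $3412$, and $z$ is $3421$ or $4312$. So the lifts of $(13)$ and $(24)$ belong to $G_m(z)$ and commute. The relations \eqref{EqDual} with top reflections $(13)$ and $(24)$ are present too. They show that these lifts are the conjugates of the lifts of $(12)$ and $(34)$ by the lift of $(23)$ or its inverse. This gives both generation and the two braid relations.

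\medskip\noindent\textit{Length at least four.} Since $G_m(z)=G(z)$ for large $m$, it suffices to prove the following. If $u\preceq z$ has length one or two and $m=h(u)>h(z)$, then adding the generators and relations of height $m$ does not change $G_m(z)$.

Each $y\in D(u,z)$ satisfies $u\prec y\prec z$ and $h(y)<m$. So induction provides a homomorphism
\[
\varphi_y\colon G(y)\cong G_m(y)\longrightarrow G_m(z).
\]
If $y\prec y'$ both lie in $D(u,z)$, then $\varphi_y$ is the composite of $G(y)\to G(y')$ and $\varphi_{y'}$, since the two agree on the generators of $G_m(y)$.

If $\ell(u)=2$, we add only an Artin relation. Choose $y\in D(u,z)$. The relation holds in $G(y)$, and applying $\varphi_y$ shows that it already holds in $G_m(z)$.

If $\ell(u)=1$, then $D(u,z)$ is connected by Proposition~\ref{PropLink}. Hence $g=\varphi_y(\bs u)$ does not depend on $y$. We add the generator $\bs u$, and the relation $\bs u=\bs p\bs q\bs p^{-1}$ for each $y=pq$ with top reflection $u$. These $y$ are exactly the elements of length two in $D(u,z)$, and Lemma~\ref{LemDescent} shows that there is at least one. Each of the new relations says that $\bs u=\varphi_y(\bs u)=g$, so the group is unchanged.
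\end{proof}

\subsection{Proof of Theorem~\ref{ThmB}}

Suppose that $w'=sw$, and take $h$ and $m$ from Lemma~\ref{LemAdapted}. Then $h(w)<m$, so $G(w)\cong G_m(w)$. The divisors of $w$ of length one or two and of height less than $m$ are those of $w'$, together with $s$ and the products $st$ for reflections $t\preceq w'$.

The divisors of $w'$ contribute the whole presentation of $G(w')$. If $s$ and $t$ do not commute, then $sts$ is neither $s$ nor a divisor of $w'$. So it has height at least $m$, and is the top reflection of $st$. In all cases, therefore, $st$ contributes just the Artin relation between $\bs s$ and $\bs t$. This is the asserted presentation.

The case $w'=ws$ follows by applying this to $w^{-1}$. Indeed, inversion induces an anti-isomorphism $G(w)\to G(w^{-1})$ that fixes the lifts of reflections, and Artin relations are invariant under reversal. \qed

\medskip
By induction, Theorem~\ref{ThmB} also shows that $G(w)$ is generated by the lifts of the factors of any reduced decomposition of $w$.

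\section{Presentations from Carter diagrams}\label{SecProof}

Let $w$ and $\Delta$ be as in Section~\ref{SubCarter}, and let $H$ be the quotient of $A(\Delta)$ in Theorem~\ref{ThmA}. For $X\subseteq\Delta$, let $w_X$ be the subproduct of the bipartite decomposition with factors in $X$. The \emph{support} of a root, or of its reflection, is taken in the basis $(\alpha_a)_{a\in\Delta}$ of $Q$. A reflection divides $w_X$ if and only if its support lies in $X$. Supports of roots are connected, since $Q$ is even.

For $v\notin Y$, the element $w_{Y\cup\{v\}}$ is $vw_Y$ or $w_Yv$. So Theorem~\ref{ThmB} applies to it, and $\bs v$ satisfies the Artin relation with the lift of every reflection supported in $Y$.

\subsection{Twisted cycle commutators}

The following symmetry is essentially noted in \cite{BHNR}.

\begin{lemma}\label{LemTC}
Let $(a,b,c,d)$ be a $4$-cycle of $\Delta$. For $\eps=\pm1$, let $R(a,\eps)$ be the relation
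\[
[x_a,\ (x_bx_d)^{\eps}x_c(x_bx_d)^{-\eps}]=1,
\]
and define $R(b,\eps)$, $R(c,\eps)$, $R(d,\eps)$ by rotating the cycle. Given the relations of $A(\Delta)$, each of these eight relations is equivalent to $\tc(x_a,x_b,x_c,x_d)=1$.
\end{lemma}

\begin{proof}
Since $x_cx_dx_c^{-1}=x_d^{-1}x_cx_d$, the relation $\tc=1$ is $R(a,-1)$. It says that $x_bx_ax_b^{-1}=x_a^{-1}x_bx_a$ commutes with $x_cx_dx_c^{-1}$, which is equivalent to $R(b,1)$. By symmetry it is equivalent to $R(d,1)$. Conjugating by $x_ax_c$ shows that these are equivalent to $R(d,-1)$ and $R(b,-1)$, respectively. Now repeat the argument starting from $R(b,-1)$.
\end{proof}

Suppose that $b,c,d$ is a path in $\Delta$, with $b,d\in\Delta^{\eps}$. The only reflection with support $\{b,c,d\}$ is $t=(bd)c(bd)$, and \eqref{EqConj} gives
\begin{equation}\label{EqPath}
\bs t=(\bs{bd})^{\eps}\bs c\,(\bs{bd})^{-\eps}.
\end{equation}
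If $a$ completes the path to a $4$-cycle, the sign rule of Section~\ref{SubCarter} gives $(\alpha_a,\alpha_t)=0$. Hence $\bs a$ commutes with $\bs t$. By Lemma~\ref{LemTC}, the assignment $x_a\mapsto\bs a$ therefore defines a surjective homomorphism $H\to G(w)$. It remains to construct its inverse.

\subsection{A minimal obstruction}

Call $X\subseteq\Delta$ \emph{liftable} if there is a homomorphism $G(w_X)\to H$ with $\bs a\mapsto x_a$ for all $a\in X$. Such a homomorphism is unique, because these $\bs a$ generate $G(w_X)$. We must show that $\Delta$ is liftable. Suppose not, and let $X$ be a minimal subset that is not liftable.

\begin{lemma}\label{LemMinimal}
Let $v\in X$, and let $\varphi\colon G(w_{X\setminus\{v\}})\to H$ be the homomorphism given by minimality. There is a reflection $t$, with support exactly $X\setminus\{v\}$, such that $(\alpha_v,\alpha_t)=0$ and $\varphi(\bs t)$ does not commute with $x_v$.
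\end{lemma}

\begin{proof}
By Theorem~\ref{ThmB}, the Artin relation between $x_v$ and $\varphi(\bs t)$ fails for some reflection $t\preceq w_{X\setminus\{v\}}$. Choose $t$ to be reached from the bipartite decomposition of $w_{X\setminus\{v\}}$ by as few Hurwitz moves as possible, using Proposition~\ref{PropHurwitz}(b). The relation holds for the vertices of $X\setminus\{v\}$. So $t=pqp$, where $p$ and $q$ do not commute, $pq\preceq w_{X\setminus\{v\}}$, and the relation holds for both $p$ and $q$.

Suppose that $(\alpha_v,\alpha_t)\ne0$. Since $\alpha_t=\pm\alpha_p\pm\alpha_q$ and all three inner products with $\alpha_v$ are $0$ or $\pm1$, exactly one of $\alpha_p,\alpha_q$ is orthogonal to $\alpha_v$. By \eqref{EqDual}, $\varphi(\bs t)$ is then the conjugate of an element that braids with $x_v$ by an element that commutes with $x_v$. So it braids with $x_v$, a contradiction. Thus $(\alpha_v,\alpha_t)=0$.

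Let $Y$ be the support of $t$. If $Y\ne X\setminus\{v\}$, then $Y\cup\{v\}$ is liftable, and its homomorphism agrees with $\varphi$ on $G(w_Y)$. Since $\bs v$ and $\bs t$ commute in $G(w_{Y\cup\{v\}})$, this is again a contradiction.
\end{proof}

It follows that $X\setminus\{v\}$ is connected for every $v\in X$. Moreover $v$ has at least two neighbours in $X$. With none, $x_v$ would centralise the image of $\varphi$; with just one, we would have $(\alpha_v,\alpha_t)\ne0$. So $X$ is a $2$-connected induced subgraph of one of the graphs in Figure~\ref{FigCores}. Hence it is itself one of these five graphs, or it is a hexagon, that is, a cube minus two opposite vertices. We exclude each possibility.

\subsection{Proof of Theorem~\ref{ThmA}}

\subsubsection*{The square}

The reflection $t$ of Lemma~\ref{LemMinimal} is the one in \eqref{EqPath}. So $\varphi(\bs t)$ commutes with $x_v$ by Lemma~\ref{LemTC}, a contradiction.

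\subsubsection*{The two grids and the cube minus a vertex}

Choose $v$ as in Figure~\ref{FigCores}. Then $X\setminus\{v\}$ is a square $(p,k,r,l)$ with two paths, possibly trivial, attached at the opposite vertices $p$ and $r$. We show that no root $\gamma=\sum\gamma_i\alpha_i$ has such a support.

Choose the signs of the roots so that all edges have inner product $-1$, except that $(\alpha_r,\alpha_l)=1$. Then
\[
(\gamma,\gamma)=(\gamma_k+\gamma_l-\gamma_p)^2+(\gamma_k-\gamma_l-\gamma_r)^2+S_p+S_r.
\]
Here $S_p=(y_0-y_1)^2+\dots+(y_{j-1}-y_j)^2+y_j^2$, where $y_0=\gamma_p,y_1,\dots,y_j$ are the coefficients along the path at $p$, and $S_r$ is defined likewise. If all coefficients are non-zero, then $S_p\ge1$, with equality only if $\gamma_p=\pm1$, and similarly for $S_r$. So $(\gamma,\gamma)=2$ forces both $\gamma_k+\gamma_l$ and $\gamma_k-\gamma_l$ to be $\pm1$. Hence $\gamma_k\gamma_l=0$, a contradiction.

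\subsubsection*{The cube}

Let $\xi\in\Z^4$ be the coefficients of $\alpha_t$ on the colour class of $v$, and $\eta\in\Z^4$ its coefficients on the other class. No entry of $\eta$ is zero. Let $M$ be the matrix of inner products between the two classes. Each row and column of $M$ has three entries $\pm1$ and one zero. Distinct columns are orthogonal by the sign rule for $4$-cycles, so $M^{\top}M=3I$. Therefore
\[
2=2|\xi|^2+2|\eta|^2+2\,\xi^{\top}M\eta=\tfrac12|2\xi+M\eta|^2+\tfrac12|\eta|^2 .
\]
As $|\eta|^2\ge4$, all entries of $\eta$ are $\pm1$ and $M\eta=-2\xi$. But then the entries of $M\eta$ are both odd and even.

\subsubsection*{The hexagon}

At least one of the two missing vertices of the cube lies in $\Delta$. Call it $o$, and label the hexagon $(v,a,b,c,d,e)$ as in Figure~\ref{FigCores}, with $o$ adjacent to $v$, $b$ and $d$. Suppose that $b,d\in\Delta^{\eps}$. The only reflection supported on the whole path $X\setminus\{v\}$ is $t=(ae)(bd)c(bd)(ae)$. By \eqref{EqPath} and \eqref{EqConj},
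\[
\varphi(\bs t)=(x_ax_e)^{-\eps}\,y\,(x_ax_e)^{\eps},\qquad\text{where }\ y=(x_bx_d)^{\eps}x_c(x_bx_d)^{-\eps}.
\]
We now apply Lemma~\ref{LemTC} to the three squares at $o$. The square $(o,b,c,d)$ shows that $x_o$ commutes with $y$. Hence $\varphi(\bs t)=g^{-1}yg$, where $g=(x_ox_ax_e)^{\eps}$. So $\varphi(\bs t)$ is a word in
\[
g^{-1}x_bg=(x_ax_o)^{-\eps}x_b(x_ax_o)^{\eps},\qquad
g^{-1}x_cg=x_c,\qquad
g^{-1}x_dg=(x_ex_o)^{-\eps}x_d(x_ex_o)^{\eps}.
\]
The first and third commute with $x_v$ because of the squares $(v,a,b,o)$ and $(v,e,d,o)$. The second does so because $c$ is not adjacent to $v$. Thus $\varphi(\bs t)$ commutes with $x_v$, a contradiction.

\medskip
Hence $\Delta$ is liftable, and $H\to G(w)$ is an isomorphism. \qed

\section{Open questions}

The method suggests two further questions.

\begin{itemize}
\item[(a)] Can Proposition~\ref{PropTrunc} be adapted to types $F_4$, $H_3$ and $H_4$, so as to obtain the presentations found in \cite{BHNR} without a computer?
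\item[(b)] Are the order complexes of the posets $D(x,y)$ highly connected? This could give information on the topology of $[1,w]$ in types $E_7$ and $E_8$, where shellability is left open in \cite{CPZ}.
\end{itemize}

\begin{thebibliography}{BGRW17}

\bibitem[BDSW14]{BDSW} B. Baumeister, M. Dyer, C. Stump and P. Wegener, A note on the transitive Hurwitz action on decompositions of parabolic Coxeter elements, \emph{Proc. Amer. Math. Soc. Ser. B} 1 (2014), 149--154.

\bibitem[BGRW17]{BGRW} B. Baumeister, T. Gobet, K. Roberts and P. Wegener, On the Hurwitz action in finite Coxeter groups, \emph{J. Group Theory} 20 (2017), 103--131.

\bibitem[BHNR23]{BHNR} B. Baumeister, D. F. Holt, G. Neaime and S. Rees, Interval groups related to finite Coxeter groups, Part II, \emph{Trans. London Math. Soc.} 10 (2023), 100--123.

\bibitem[BNR23]{BNR} B. Baumeister, G. Neaime and S. Rees, Interval groups related to finite Coxeter groups I, \emph{Algebr. Comb.} 6 (2023), 471--506.

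\bibitem[Bes03]{Bessis} D. Bessis, The dual braid monoid, \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) 36 (2003), 647--683.

\bibitem[BB97]{BB} M. Bestvina and N. Brady, Morse theory and finiteness properties of groups, \emph{Invent. Math.} 129 (1997), 445--470.

\bibitem[BKL98]{BKL} J. Birman, K. H. Ko and S. J. Lee, A new approach to the word and conjugacy problems in the braid groups, \emph{Adv. Math.} 139 (1998), 322--353.

\bibitem[Bou68]{Bourbaki} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, Paris, 1968.

\bibitem[BW08]{BW} T. Brady and C. Watt, Non-crossing partition lattices in finite real reflection groups, \emph{Trans. Amer. Math. Soc.} 360 (2008), 1983--2005.

\bibitem[CPZ26]{CPZ} E. Cainelli, G. Paolini and R. Zaccaria, Noncrossing combinatorics of quasi-Coxeter elements, arXiv:2610.11728.

\bibitem[Car72]{Carter} R. W. Carter, Conjugacy classes in the Weyl group, \emph{Compositio Math.} 25 (1972), 1--59.

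\bibitem[CD21]{CD} G. Chapuy and T. Douvropoulos, Counting chains in the noncrossing partition lattice via the $W$-Laplacian, arXiv:2109.04341.

\bibitem[Del74]{Deligne} P. Deligne, Letter to E. Looijenga, 1974.

\bibitem[WY21]{WY} P. Wegener and S. Yahiatene, Reflection factorizations and quasi-Coxeter elements, arXiv:2110.14581.

\end{thebibliography}

\end{document}
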